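\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{{\varepsilon}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{{\E_\theta}}
\newcommand{\Var}{\mathbb{V}{\rm ar}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bH}{{\mathbf H}}
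\newcommand{\bI}{{\mathbf I}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\bun}{{\mathbf 1}_N}
\newcommand{\indiq}{{\mathbf 1}}
\newcommand{\hp}{{\hat\varphi}}

\begin{document}

\title[Learning the interaction graph of Hawkes processes]
{Exact limits for learning the interaction graph of mean field Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We observe $N$ Hawkes processes which interact through a hidden random graph.
Each individual $i$ has a hidden {\it position} $x_i$ in a compact space, and $j$ influences $i$
with probability $W(x_i,x_j)$. The {\it graphon} $W$ is any continuous kernel with constant mean
in-degree. The mean field limit is then that of an Erd\H{o}s-R\'enyi graph and says
nothing about the positions. In the subcritical case, we determine what can be learned in time
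$\alpha N$, as $N\to\infty$. The mutual information per individual between the positions
and the data converges to the minimum of an explicit functional over a set of operators.
When $W$ is symmetric, the largest minimizer gives, for all but countably many $\alpha$,
the limit of the least mean squared error with which an edge can be predicted. This error goes from
that of a blind guess to that of an observer who knows the positions as $\alpha$ runs
from $0$ to $\infty$. Homogeneous graphons have a sharp threshold, which we compute
in closed form for affine kernels on spheres. The proof reduces the point processes to a Gaussian model with
spikes of both signs, which we solve through a uniqueness result for a non-convex Hamilton-Jacobi equation.
\end{abstract}

\subjclass[2020]{62M09, 60G55, 60K35, 62B10, 35F21}

\keywords{Multivariate Hawkes processes, Interaction graph, Graphon, Mean field limit,
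Mutual information, Bayes risk, Phase transition, Hamilton-Jacobi equation.}

\maketitle

\section{Introduction and main results}

\subsection{Setting}
Let $S$ be a compact metric space, $\nu$ a probability measure on $S$ with full support and
$W:S^2\to[0,1]$ a continuous function. Let also $\mu>0$ and $\varphi:[0,\infty)\to[0,\infty)$.
For each $N$, we are given a list of $N$ points of $S$, possibly with repetitions, with empirical
measure $\nu_N$. The vector $\bx=(x_1,\dots,x_N)$ is a uniformly random ordering of this list.
Given $\bx$, the variables $(\theta_{ij})_{i,j=1,\dots,N}$ are independent, and $\theta_{ij}$ is
Bernoulli$(W(x_i,x_j))$. Given $(\bx,\theta)$, the counting processes $Z^1,\dots,Z^N$ start from $0$,
have no common jumps and have the intensities
\begin{equation}\label{sN}
\lambda^i_t=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_0^{t-}\varphi(t-s)dZ^j_s.
\end{equation}
This system is well-posed when $\varphi$ is locally integrable, see \cite{df,dfh}. We write
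$\bZ_{[0,t]}$ for the $N$ paths up to time $t$.

\vip

One may think of $Z^i$ as the spike train of a neuron, of $x_i$ as its type or its preferred stimulus,
and of $\theta_{ij}=1$ as a synapse from $j$ to $i$. Only the spikes are observed.
The case $W\equiv p$ is the model of Delattre-Fournier \cite{df}.

\subsection{Assumptions}
We put $\Lambda=\int_0^\infty\varphi(t)dt$ and assume the following throughout the paper.

\vip

$\bullet$ There is $p$ such that $\int_S W(x,y)\nu(dy)=p$ for all $x\in S$.

$\bullet$ The function $\varphi$ is bounded and $\Lambda p\in(0,1)$.

$\bullet$ We have $\nu_N\to\nu$ weakly, and $\gamma_N(x)=\sqrt N\,(\int_SW(x,y)\nu_N(dy)-p)$ converges
uniformly to some function $\gamma$.

\vip

When $S$ is finite, we get the stochastic block models with constant mean in-degree.
When $S$ is a sphere or a torus and $W(x,y)$ is a function of the distance, we get soft random geometric graphs.
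The last condition holds with $\gamma=0$ for communities of sizes $N\nu(\{a\})+o(\sqrt N)$,
and for equally spaced points on a circle if $W$ is Lipschitz. A nonzero $\gamma$ allows for
fluctuations of the size of those of an i.i.d. sample.

\subsection{References}
Delattre and Fournier \cite{df} initiated the inference of large Hawkes systems on a hidden dense graph.
For $W\equiv p$, they estimate $p$ consistently, in the subcritical case, when $t\gg\sqrt N$.
They list the i.i.d. structure of the graph as one of the two main limitations of their work.
Partial observation and central limit theorems were studied by Liu \cite{liu} and Liu-Xu-Zhang \cite{lxz},
and a model in discrete time with inhibition by Chevallier-L\"ocherbach-Ost \cite{clo}.
These papers estimate a few global parameters.

\vip

The closest work on the structure of the graph is that of Chevallier-Ost \cite{co}. In the model of
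\cite{clo}, they separate the excitatory from the inhibitory individuals with a vanishing proportion of errors
when $t\gg N$, up to logarithms, and show that this order is nearly optimal.
Peixoto \cite{pe} and Hoffmann et al. \cite{hplj} infer communities from dynamics by Bayesian methods,
which they assess numerically. Graphs with bounded degrees can be recovered in logarithmic or polylogarithmic
time, see Linkerh\"agner et al. \cite{lb} and Mossel-Sridhar \cite{ms}. Baars-Laeven-Mandjes \cite{blm}
estimate the graphon of a spatial Hawkes process for which the locations are observed.

\vip

Exact asymptotics of the mutual information are known when one sees the graph itself, or a low rank matrix
in additive noise: see Deshpande-Abbe-Montanari \cite{dam}, Lelarge-Miolane \cite{lm}, Reeves \cite{re}
and Chen-Mourrat-Xia \cite{cmx}. Tieplova-Lahiry-Barbier \cite{tlb} treat a regression with autoregressive
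covariates. We know of no published formula of this kind for interacting point processes.

\subsection{Goals and motivation}
The question behind \cite{df} is what the activity of a large network reveals about who influences whom.
We measure this in two ways: by the mutual information $\bI(\bx;\bZ_{[0,t]})$, and by the least error in
the prediction of an edge,
$$
\cR^N_t=\inf_{\hat\theta}\E\big[(\theta_{12}-\hat\theta(\bZ_{[0,t]}))^2\big],
$$
where $\hat\theta$ runs over all measurable functions. The relevant time scale turns out to be $t=\alpha N$.
On this scale the errors do not tend to $0$, so we look for their limits.

\subsection{Mean field limit}
Let $\lambda^0$ solve $\lambda^0_t=\mu+p\int_0^t\varphi(t-s)\lambda^0_sds$. It increases from $\mu$ to
$m=\mu/(1-\Lambda p)$. On bounded time intervals, finitely many individuals behave for $N$ large like independent
Poisson processes with intensity $\lambda^0$, whatever their positions.
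See \cite{dfh} and Agathe-Nerine \cite{an} for results of this type, which we will not use.
We denote by $P$ the law of $\bZ_{[0,\alpha N]}$ and by $P^0$ that of $N$ such Poisson processes
on $[0,\alpha N]$.

\subsection{Main result on the information}
We identify a kernel on $S^2$ with the integral operator it defines on $L^2(\nu)$, and $\|\cdot\|$ is the
Hilbert-Schmidt norm. Let $Q_0$ be the orthogonal projection on the constants, and $\cQ$ the set of
real self-adjoint operators $Q$ with $Q_0\leq Q\leq I$. It is compact and metrizable for the weak operator
topology. With $\hp(\omega)=\int_0^\infty e^{-i\omega t}\varphi(t)dt$, we set
\begin{gather*}
D_\omega=(I-\hp(\omega)W)^{-1}(I-\overline{\hp(\omega)}W^*)^{-1}-I,\\
\Psi_\omega(Q)=\tr\Big[Q^{1/2}D_\omega Q^{1/2}-\log\big(I+Q^{1/2}D_\omega Q^{1/2}\big)\Big],\qquad
\Psi(Q)=\frac1{2\pi}\int_0^\infty\Psi_\omega(Q)d\omega .
\end{gather*}

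The second functional concerns a single individual. For $\alpha>0$, let
$$
v(x)=\int_SW(x,y)(1-W(x,y))\nu(dy),\quad s^2=1+\alpha m\Lambda^2v,\quad
\kappa=\Lambda\sqrt{\alpha m}\,(I-\Lambda W)^{-1}\gamma .
$$
Let $x$ have law $\nu$ and, given $x$, let $R$ be $\cN(\kappa(x),s^2(x))$-distributed. Let $\cT$ be the set of
operators $h=\frac12\sum_{j=1}^de_j\otimes e_j$, with $d\geq1$ and $e:S\to\rr^d$ bounded and measurable.
For such an $h$, we put $\cI_\alpha(h)=\bI(x;R,e(x)+G)$, where $G$ is an independent standard Gaussian vector.
This depends on $e$ only through $h$. Finally,
$$
\cJ_\alpha(Q)=\sup_{h\in\cT}\big\{\cI_\alpha(h)-\tr(h(I-Q))\big\}\in[0,\infty],\qquad
\cE_\alpha=\frac12\int_S(\kappa^2+s^2-1-\log s^2)d\nu .
$$

\begin{thm}\label{mr}
For all $\alpha>0$,
\begin{equation}\label{form}
\lim_{N\to\infty}\frac1N\bI(\bx;\bZ_{[0,\alpha N]})
=\min_{Q\in\cQ}\Big\{\cJ_\alpha(Q)+\alpha\big[\Psi(I)-\Psi(Q)\big]\Big\}.
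\end{equation}
Moreover, $N^{-1}\log(dP/dP^0)$ tends to $\cE_\alpha+\max_\cQ\{\alpha\Psi-\cJ_\alpha\}$ in $P$-probability.
\end{thm}

The second assertion gives the exponential rate at which the system departs from its mean field limit.

\subsection{Main result on the estimation}

\begin{thm}\label{mr2}
(i) The problem \eqref{form} has a largest minimizer $Q_\alpha$. The map $\alpha\mapsto Q_\alpha$ is
nondecreasing, hence weakly continuous outside a countable set $\mathcal D$.

\vip

(ii) For all $\alpha>0$ and all continuous $K:S^2\to\cc$,
$$
\limsup_{N\to\infty}\E\Big[\big|\E[K(x_1,x_2)\,|\,\bZ_{[0,\alpha N]}]\big|^2\Big]
\leq\|Q_\alpha^{1/2}KQ_\alpha^{1/2}\|^2 .
$$
The limit exists and equality holds if $\alpha\notin\mathcal D$ and if $K$ belongs to the
$\|\cdot\|$-closed linear span of $(D_\omega)_{\omega>0}$.

\vip

(iii) Assume that $W$ is symmetric. For all $\alpha\notin\mathcal D$,
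$$
\lim_{N\to\infty}\cR^N_{\alpha N}=p-\|Q_\alpha^{1/2}WQ_\alpha^{1/2}\|^2 .
$$
This quantity tends to $p(1-p)$ as $\alpha\to0$ and to $\int_Sv\,d\nu$ as $\alpha\to\infty$.
\end{thm}

In (iii) the graph is still directed: only its law is symmetric. The value $p(1-p)$ is the error of the
constant guess $p$, and $\int v\,d\nu$ is the error of the guess $W(x_1,x_2)$.

\subsection{A phase transition}
If $v$ and $\gamma$ are constant, $R$ is independent of $x$ and $\cJ=\cJ_\alpha$ does not depend on $\alpha$.
We then introduce, for $0<|b|<1/\Lambda$,
$$
\alpha_c=\inf\Big\{\frac{\cJ(Q)}{\Psi(Q)-\Psi(Q_0)}\,:\,\Psi(Q)>\Psi(Q_0)\Big\},\qquad
\alpha(b)=\pi\Big[\int_0^\infty\Big(\frac1{|1-b\hp(\omega)|^2}-1\Big)^2d\omega\Big]^{-1}.
$$

\begin{cor}\label{mc}
Assume that $W$ is symmetric and not constant, and that $v$ and $\gamma$ are constant. Then
$0<\alpha_c\leq\alpha(b)$ for every nonzero eigenvalue $b$ of the kernel $W-p$.

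\vip

(i) If $\alpha<\alpha_c$, then $\cR^N_{\alpha N}\to p(1-p)$, and the variance of
$\E[K(x_1,x_2)|\bZ_{[0,\alpha N]}]$ tends to $0$ for every continuous $K$.

\vip

(ii) If $\alpha>\alpha_c$, this variance has a positive lower limit for some continuous $K$.
\end{cor}

\begin{cor}\label{sph}
Let $\nu$ be uniform on the unit sphere $S$ of $\rr^d$, with $d\geq1$. Let $W(x,y)=p+db\,x\cdot y$ with
$0<d|b|\leq\min\{p,1-p\}$, and assume that $\gamma=0$. Then $\alpha_c=\alpha(b)$.
\end{cor}

The case $d=1$ is that of two communities, and $d=2$ is a ring of neurons with cosine connectivity.
The threshold depends neither on $\mu$, $p$ nor $d$. For $\varphi(t)=\Lambda e^{-t}$, it equals
$4(1-\Lambda b)^3/[\Lambda b(2-\Lambda b)]^2$. It is an analogue of the threshold of
Baik-Ben Arous-P\'ech\'e \cite{bbp}, with one spike for each frequency.

\subsection{About the proofs}
There are two difficulties. First, the likelihood is a sum over $2^{N^2}$ graphs, and the fluctuations
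$\theta_{ij}-W(x_i,x_j)$ perturb the intensities as much as the positions do. We never compute this
likelihood. We show by filtering that these fluctuations matter only through the in-degrees, and we
bound the information from both sides with the help of an explicit substitute.
To this substitute we apply the Lindeberg method, see Chatterjee \cite{ch}, as is done in \cite{dam,lm} for
independent observations.

\vip

Second, $D_\omega$ is in general neither positive nor negative. The limiting Gaussian model is thus not of the
form signal plus noise, and $\Psi$ need not be convex. (Negative spikes of rank one were studied by
Perry et al. \cite{pwbm}, by second moment methods.) We follow the Hamilton-Jacobi approach of Mourrat \cite{mo}.
The selection principle of Chen-Mourrat-Xia \cite{cmx} requires the solution to be jointly convex in time and
space, which we do not know beforehand. Proposition \ref{hj} needs only convexity in space. Its lower bound is a
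weak-strong uniqueness argument along one characteristic. Issa \cite{is} proved such a principle when
a solution with Lipschitz gradient exists. The link between differentiability and concentration of the overlap
is also known in related models, see Chen-Issa \cite{ci}.

\subsection{About the modeling}
The parameters and the unordered list of positions are known to the observer. This makes the lower bounds on the
errors stronger. On the other hand, the upper bounds are attained by Bayes estimators, and we claim nothing about
adaptivity or computing time. We treat neither unequal mean in-degrees, for which the firing rates
already reveal part of the positions, nor the critical and supercritical cases. If $W$ is not symmetric and not in
the span of Theorem \ref{mr2}-(ii), our proof gives $p-\|Q_\alpha^{1/2}WQ_\alpha^{1/2}\|^2$ only as a lower
bound for $\liminf\cR^N_{\alpha N}$.

\subsection{Notation}
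We put $T=\alpha N$. The Euclidean norm is $|\cdot|$, the operator norm is $|||\cdot|||$, and $\bun$ is the vector
of ones. For $u:S\to\rr$, $u(\bx)$ is the vector $(u(x_i))_i$. Convolution on $[0,\infty)$ is denoted by $\star$
and relative entropy by $\bH(\cdot|\cdot)$. We write $\Et$ for the expectation given $(\bx,\theta)$.
The cone of nonnegative real symmetric matrices of a given size is $\Sp$, and $\langle h,Q\rangle=\tr(hQ)$.
Complex Gaussian vectors are centered and circular. The constants $0<c<C$ may depend on the model and on
$\alpha$, but not on $N$, on time, or on the approximation parameters $\e,\eta,\Delta,L$ below, unless a subscript
says so. The symbol $o(\cdot)$ refers to $N\to\infty$ with these parameters fixed.

\subsection{Plan of the paper}
Section \ref{heu} explains formula \eqref{form} informally. Section \ref{shj} contains the uniqueness result,
which we use in Section \ref{sg} to solve a Gaussian model. Theorem \ref{mr} is proved in Section \ref{sh},
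Theorem \ref{mr2} in Section \ref{se}, and the two corollaries in Section \ref{st}.

\section{Heuristics}\label{heu}

Nothing in this section is used in the proofs.

\subsection{What the data look like}
Cut $[0,T]$ into long blocks. In each block, consider the vector of the normalized Fourier coefficients of the
$dZ^i_t-\lambda^0_tdt$ at some frequency $\omega>0$. Since \eqref{sN} is linear, this vector is close to
$(I-\hp(\omega)\theta/N)^{-1}$ applied to a white noise. The matrix $\theta/N$ is close to $(W(x_i,x_j)/N)_{i,j}$
in operator norm. We thus see about $T\,d\omega/(2\pi)$ independent Gaussian vectors with covariance
$I+(D_\omega(x_i,x_j)/N)_{i,j}$.

\vip

The frequency $0$ plays a separate role. The rate of an individual fluctuates with its in-degree at order
$N^{-1/2}$, and this is the precision with which it is measured in time $\alpha N$. The centered and normalized
count of $i$ is then close to $\cN(\kappa(x_i),s^2(x_i))$. The excess variance $s^2-1$ is what the estimator of
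\cite{df} is built on.

\subsection{The variational problem}
Summarize what the observer knows by the operator $Q$ such that $\langle u,Qu\rangle$ is the mean square of the
posterior expectation of $u(x_1)$. Thus $Q=Q_0$ means ignorance and $Q=I$ means full knowledge.
For this observer, a new Gaussian vector has the spike $Q^{1/2}D_\omega Q^{1/2}$ instead of $D_\omega$.
It therefore brings the information $\Psi_\omega(I)-\Psi_\omega(Q)$.

\vip

Now give the observer, in addition, a noisy view of each position, with strength $h$. Let $F(t,h)$ be the mean
log-likelihood per individual after time $tN$. Then $\nabla F=Q$, so that $\partial_tF=\Psi(\nabla F)$.
The Hopf formula for this equation is \eqref{form}. The solution may have shocks, and we have to show that
the statistical problem selects the right one.

\section{A Hamilton-Jacobi equation}\label{shj}

\begin{prop}\label{hj}
Let $\cC$ be a compact convex set of real symmetric $k\times k$ matrices. Let $\sH$ be of class $C^2$ near $\cC$,
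with $\nabla\sH\in\Sp$ on $\cC$. Let $\psi:\Sp\to\rr$ be convex, with a Lipschitz gradient taking its values
in $\cC$, and put $\psi^*(Q)=\sup_{h\in\Sp}\{\langle h,Q\rangle-\psi(h)\}$.
Let $F:[0,\infty)\times\Sp\to\rr$ be Lipschitz, convex in its second variable, with $F(0,\cdot)=\psi$.
If $\nabla F\in\cC$ and $\partial_tF=\sH(\nabla F)$ almost everywhere, then for all $(t,h)$,
$$
F(t,h)=f(t,h):=\max_{Q\in\cC}\big\{t\sH(Q)+\langle h,Q\rangle-\psi^*(Q)\big\}.
$$
\end{prop}

\begin{proof}
By continuity, we may fix $t>0$ and $h$ positive definite. We put $c_s=1-s/t$ and fix $s_0\in(0,t)$.
By convexity, $\psi^*(\nabla\psi(y))=\langle y,\nabla\psi(y)\rangle-\psi(y)$ for all $y\in\Sp$.

\vip

{\it Step 1.} Call a point good if $F$ is differentiable there, with $\nabla F\in\cC$ and
$\partial_tF=\sH(\nabla F)$. Let $\cG(s,y)\subset\cC$ be the set of the limits of $\nabla F$ along good points
tending to $(s,y)$. It is compact and not empty, and its elements are subgradients of $F(s,\cdot)$ at $y$.
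For any direction $(\tau,y')$ pointing into the domain,
\begin{equation}\label{dini}
\liminf_{\e\downarrow0}\frac{F(s+\e\tau,y+\e y')-F(s,y)}\e\geq
\min_{Q\in\cG(s,y)}\{\tau\sH(Q)+\langle y',Q\rangle\}.
\end{equation}
Indeed, by the Fubini theorem, the segment has arbitrarily small translates of which almost every point is good.
It suffices to integrate the derivative of $F$ along them.

\vip

{\it Step 2.} We show that $F\leq f$. For $s\in[0,s_0]$ and $y\in\Sp$, let
$\phi(s,y)=(s/t)f(t,h)+c_s\psi(h+y/c_s)$. With $Q'=\nabla\psi(h+y/c_s)$, we have $\nabla\phi=Q'$ and
$$
\partial_s\phi=t^{-1}\big[f(t,h)+\psi^*(Q')-\langle h,Q'\rangle\big]\geq\sH(Q').
$$
Since $F(s,h+y)\leq\psi(h+y)+C$ and $\psi(h+y)\leq(s/t)\psi(h)+c_s\psi(h+y/c_s)$, the difference
$F(s,h+y)-\phi(s,y)$ is bounded from above. Hence, for $\eta,\e>0$, the function
$F(s,h+y)-\phi(s,y)-\eta s-\e\,\tr\,y$ attains its maximum at some $(s,y)\in[0,s_0]\times\Sp$.

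Assume that $s>0$. Varying $y$ in the directions of $\Sp$, we see that each $Q\in\cG(s,h+y)$, being a subgradient,
satisfies $Q\leq Q'+\e I$. As $\sH$ is continuous and nondecreasing on the compact set $\cC$, this implies
$\sH(Q)\leq\sH(Q')+\eta/2$ if $\e$ is small enough, depending only on $\eta$. But \eqref{dini} with
$(\tau,y')=(-1,0)$ gives $\max_{\cG(s,h+y)}\sH\geq\partial_s\phi+\eta\geq\sH(Q')+\eta$, a contradiction.
So $s=0$ and the maximum is $0$. Thus $F(s_0,h)\leq\phi(s_0,0)+\eta s_0$, and we let $\eta\to0$, $s_0\to t$.

\vip

{\it Step 3.} Let $Q_*$ be a maximizer in $f(t,h)$, which exists since $\psi^*$ is lower semicontinuous,
and let $h_*=h+t\nabla\sH(Q_*)$. We check that $Q_*=\nabla\psi(h_*)$. Comparing $Q_*$ with $Q_*+\e(Q-Q_*)$ and
using that $\psi^*$ is convex, we get $\psi^*(Q)-\psi^*(Q_*)\geq\langle h_*,Q-Q_*\rangle$ for all $Q\in\cC$.
For $Q=\nabla\psi(h_*)$, this reads $\langle h_*,Q_*\rangle-\psi(h_*)\geq\psi^*(Q_*)$. So the supremum defining
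$\psi^*(Q_*)$ is attained at the interior point $h_*$, and the claim follows.

\vip

{\it Step 4.} We put $h_s=(s/t)h+c_sh_*$ and $\ell(s)=(s/t)f(t,h)+c_s\psi(h_*)$. Then $h_s'=-\nabla\sH(Q_*)$ and,
by Step 3, $\ell'(s)=\sH(Q_*)-\langle\nabla\sH(Q_*),Q_*\rangle$. For every $Q$,
\begin{align*}
s\sH(Q)+\langle h_s+y,Q\rangle-\psi^*(Q)=\;&\frac st\big[t\sH(Q)+\langle h,Q\rangle-\psi^*(Q)\big]\\
&+c_s\big[\langle h_*+y/c_s,Q\rangle-\psi^*(Q)\big].
\end{align*}
By Steps 2 and 3, we deduce that for $s\leq s_0$ and for all symmetric $y$ small enough,
$$
F(s,h_s+y)\leq(s/t)f(t,h)+c_s\psi(h_*+y/c_s)\leq\ell(s)+\langle y,Q_*\rangle+C_{s_0}\|y\|^2 .
$$
Hence $g(s)=\ell(s)-F(s,h_s)$ is nonnegative, and each $Q\in\cG(s,h_s)$ satisfies
$\langle y,Q-Q_*\rangle\leq g(s)+C_{s_0}\|y\|^2$. Taking for $y$ a small fixed multiple of $Q-Q_*$, we find
$\|Q-Q_*\|^2\leq C_{s_0}g(s)$. By \eqref{dini}, for almost every $s\leq s_0$,
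$$
g'(s)\leq\max_{Q\in\cG(s,h_s)}\big|\sH(Q)-\sH(Q_*)-\langle\nabla\sH(Q_*),Q-Q_*\rangle\big|\leq C_{s_0}g(s).
$$
Since $g$ is Lipschitz and $g(0)=0$, it vanishes on $[0,s_0]$. Letting $s_0\to t$ gives $F(t,h)=f(t,h)$.
\end{proof}

\section{A Gaussian model}\label{sg}

We first collect some facts on Gaussian side information. We next solve a model with finitely many positions,
and we finally show that its variational formula approximates \eqref{form}.

\subsection{Side information}\label{sside}
We use the following result, see Reeves-Pfister-Dytso \cite{rpd}. Let $X$ be a bounded random vector,
$G$ an independent standard Gaussian vector, $y\in\Sp$, and $\Sigma$ the covariance matrix of $X$ given
$y^{1/2}X+G$. Then $y\mapsto\bI(X;y^{1/2}X+G)$ is concave, its gradient is $\frac12\E[\Sigma]$, and its second
derivative in the direction $y'$ is $-\frac12\E[\tr(y'\Sigma y'\Sigma)]$.

\vip

For $h\in\cT$, define $Q^h\in\cQ$ by $\langle u,Q^hu\rangle=\E[\E[u(x)|R,e(x)+G]^2]$. We apply the above result,
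given $R$, to an orthonormal basis of a finite dimensional space of bounded functions. On such a space,
$\cI_\alpha$ is concave, and its gradient is Lipschitz and equal to the compression of $I-Q^h$. In particular,
\begin{equation}\label{conc}
\cI_\alpha(h')\leq\cI_\alpha(h)+\tr((h'-h)(I-Q^h))\quad\hbox{for all }h,h'\in\cT,
\end{equation}
and $\cI_\alpha$ is $1$-Lipschitz for the trace norm.

\vip

Consider now, for each $N$, a random $N\times d$ matrix $X$ with entries bounded uniformly in $N$, and an
observation $Y$ whose law has finite entropy relative to some reference law. For $h\in\Sp$, let
$U^h=X(2h)^{1/2}+G$, with $G$ standard Gaussian and independent of $(X,Y)$. Let $\cL_N(h)$ be the
log-likelihood ratio of $(Y,U^h)$, evaluated at $(Y,U^h)$, with respect to the product of the reference law and of
the standard Gaussian law. We put
$$
F_N(h)=N^{-1}\E[\cL_N(h)],\quad\hat X=\E[X|Y,U^h],\quad\hat Q=N^{-1}\hat X^*\hat X,\quad O=N^{-1}X_1^*X_2,
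$$
where $X_1,X_2$ are independent samples from the law of $X$ given $(Y,U^h)$.

\begin{lem}\label{side}
(i) $F_N$ is convex and $\nabla F_N=\E[\hat Q]$. This matrix does not decrease when $h$ increases or when more is
observed.

\vip

(ii) For any bounded set $\mathcal B\subset\Sp$, $\int_{\mathcal B}\E[\|O-\hat Q\|^2]dh\leq C_{\mathcal B}N^{-1/2}$.

\vip

(iii) Assume that for all $h$, $\cL_N(h)/N$ tends in $L^1$ to a constant $F(h)$. If $F$ is differentiable at a
positive definite $h$, then $\hat Q\to\nabla F(h)$ in $L^1$ at this point.
\end{lem}

\begin{proof}
We have $NF_N(h)=NF_N(0)+\langle h,\E[X^*X]\rangle-\bI(X;U^h|Y)$. Point (i) thus follows from the result
recalled above and from the Jensen inequality.

\vip

Let $\Sigma$ be the conditional covariance of $X\in\rr^{Nd}$ given $(Y,U^h)$. The function
$t\mapsto\tr\,\nabla F_N(h+tI)$ is bounded and its derivative is $2N^{-1}\E[\|\Sigma\|^2]$. Hence
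$\int_{\mathcal B}\E[\|\Sigma\|^2]dh\leq C_{\mathcal B}N$. Each entry of $NO$ is the scalar product of two
conditionally independent vectors, so its conditional variance is at most
$\|\Sigma\|^2+CN\|\Sigma\|\leq CN\|\Sigma\|$. This gives (ii).

\vip

For $y\in\Sp$ and $t>0$, let $U'=X(2ty)^{1/2}+G'$ with a new independent noise. By sufficiency, the log-likelihood
ratio $\cL'$ of $(Y,U^h,U')$ has the law of $\cL_N(h+ty)$. Now $\E[\cL'-\cL_N(h)|Y,U^h]$ is the entropy of the
conditional law of $U'$ relative to the standard Gaussian law. It is at least half the squared norm of the
conditional mean, that is $Nt\langle y,\hat Q\rangle$. So $\langle y,\hat Q\rangle\leq[F(h+ty)-F(h)]/t$, up to an
error tending to $0$ in $L^1$. As $t$ is arbitrary, the positive part of $\langle y,\hat Q-\nabla F(h)\rangle$
tends to $0$ in $L^1$. Its mean tends to $0$ too, because $\nabla F_N(h)\to\nabla F(h)$ by convexity.
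Since $\Sp$ spans the symmetric matrices, (iii) follows.
\end{proof}

\subsection{Finitely many positions}\label{sfin}
In this subsection, $S=\{1,\dots,k\}$ with weights $\nu_a>0$, and $\kappa(a)\in\rr$, $s(a)\geq1$ are arbitrary.
We write operators in the basis $(\nu_a^{-1/2}\indiq_{\{a\}})_a$ and define $\cQ$, $\cI$, $\cJ$ as in the
introduction. Let $(D_\omega)_{\omega\in\cO}$ be any finite family of Hermitian matrices with $I+D_\omega>0$,
and $\sH=\sum_{\omega\in\cO}\Psi_\omega$. Since $\Psi_\omega(Q)=\tr(QD_\omega)-\log\det(I+QD_\omega)$, this function
is smooth near $\cQ$, and
\begin{equation}\label{grad}
\nabla\Psi_\omega(Q)={\rm Re}\,\big[D_\omega Q^{1/2}(I+Q^{1/2}D_\omega Q^{1/2})^{-1}Q^{1/2}D_\omega\big]\in\Sp .
\end{equation}

Consider integers $N_a$ with sum $N$ and $N_a/N\to\nu_a$. Let $\cS_N$ be the set of the $\tau\in S^N$ which take each
value $a$ exactly $N_a$ times. Let $V_\tau$ be the $N\times k$ matrix with entries
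$N_a^{-1/2}\indiq_{\{\tau_i=a\}}$, so that $V_\tau^*V_\tau=I$. In the {\it Gaussian model}, $\sigma$ is uniform on
$\cS_N$, and $Y$ consists of the following variables, which are independent given $\sigma$:

$\bullet$ for $i=1,\dots,N$, a real variable $g^i_0$ with law $\cN(\kappa(\sigma_i),s^2(\sigma_i))$;

$\bullet$ for $b=1,\dots,n$ and $\omega\in\cO$, a Gaussian vector $g_{b,\omega}\in\cc^N$ with covariance
$I+V_\sigma D_\omega V_\sigma^*$.

\noindent The reference law is the standard Gaussian one, and $X$ has the entries
$\nu_a^{-1/2}\indiq_{\{\sigma_i=a\}}$. Constants may depend on all these data in this subsection.

\begin{prop}\label{gauss}
Put $\cE=\frac12\int(\kappa^2+s^2-1-\log s^2)d\nu$. If $n/N\to t$, then for all $h\in\Sp$,
$$
N^{-1}\cL_N(h)\longrightarrow\cE+\max_{Q\in\cQ}\{t\sH(Q)+\langle h,Q\rangle-\cJ(Q)\}\quad\hbox{in }L^2.
$$
\end{prop}

\begin{proof}
Let $\ell_\omega$ be the log-density of the Gaussian law with covariance $I+D_\omega$ with respect to the
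standard one on $\cc^k$, and $J(z)=\exp(\sum_\omega\ell_\omega(z_\omega))$. Given $\sigma=\tau$, the block
$g_b=(g_{b,\omega})_\omega$ has the likelihood ratio $J(V_\tau^*g_b)$. Under the reference law, $V_\tau^*g_b$ is
standard Gaussian. So this ratio is bounded in $L^{1+c}$ for some $c>0$, uniformly in $\tau$ and $N$.
The same holds for the likelihood ratio of each pair $(g_0^i,U^h_i)$ and, by convexity, for all mixtures over $\tau$.

\vip

{\it Step 1.} We check that $\Var\cL_N(h)\leq CN$. By symmetry, $\E[\cL_N(h)|\sigma]$ is constant. Given $\sigma$,
the $n$ blocks and the $N$ pairs are independent. Deleting one of them changes $\cL_N(h)$ by $\log\bar J$, where
$\bar J$, its density given the others, is a mixture of likelihood ratios. The mean of $\log^2\bar J$ is the
reference mean of $\bar J\log^2\bar J$, which is bounded. The Efron-Stein inequality concludes the step.

\vip

{\it Step 2.} Let $F_N(n/N,h)=N^{-1}\E[\cL_N(h)]$, interpolated linearly in the first variable. The labels
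$\sigma_i$ have the common law $(N_a/N)_a$, and the sum of their entropies exceeds $\log|\cS_N|$ by $O(\log N)$.
So $\bI(\sigma;g_0,U^h)$ and $\sum_i\bI(\sigma_i;g_0^i,U^h_i)$ differ by $O(\log N)$. Consequently,
$F_N(0,h)\to\psi(h):=\cE+\tr\,h-\cI(h)$. This function is convex, its gradient $Q^h\in\cQ$ is Lipschitz, and
$\psi^*=\cJ-\cE$.

\vip

{\it Step 3.} For $n<tN<n+1$, we have $\partial_tF_N(t,h)=\E[\bar J\log\bar J]$. Here $\bar J$ is the average of
$J(V_\tau^*g)$ over the posterior law of $\tau$ given $(Y,U^h)$, and $g$ is an independent standard Gaussian block.
So the $F_N$ are uniformly Lipschitz. Let $F$ be their locally uniform limit along a subsequence. It is convex in
$h$. Also $\nabla F\in\cQ$ a.e., because $N^{-2}X^*\bun\bun^*X\leq\hat Q\leq N^{-1}X^*X$, and these two deterministic
matrices tend to $Q_0$ and $I$.

By Step 1 and Lemma \ref{side}, along a further subsequence and for almost every $(t,h)$, we have
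$O\to Q:=\nabla F(t,h)$ in probability. Hence $V_{\tau^1}^*V_{\tau^2}\to Q$ for two posterior samples.
For any number of samples, $(V_{\tau^j}^*g)_j$ thus tends in law to $(Q^{1/2}z+(I-Q)^{1/2}z^j)_j$, with
$z,z^1,z^2,\dots$ independent standard Gaussian. We deduce that $\bar J$ tends in law to
$$
J_Q(z)=\E\big[J(Q^{1/2}z+(I-Q)^{1/2}z^1)\,\big|\,z\big].
$$
Indeed, if $J$ is replaced by $\min\{J,L\}$, all the moments converge, and this replacement has a uniformly small
effect in $L^1$ when $L$ is large.

The function $J_Q$ is the density of $Q^{1/2}z'+(I-Q)^{1/2}z^1$, where $z'$ has the density $J$. This vector has
independent Gaussian components with covariances $I+Q^{1/2}D_\omega Q^{1/2}$, whence $\E[J_Q\log J_Q]=\sH(Q)$.
By uniform integrability, $\partial_tF_N\to\sH(\nabla F)$ a.e. By dominated convergence,
$\partial_tF=\sH(\nabla F)$ a.e. Proposition \ref{hj} now identifies $F$, and Step 1 completes the proof.
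\end{proof}

\subsection{Discretization}\label{sdis}
We come back to a general $S$. We fix $\alpha>0$ and a continuous $e:S\to\rr^d$, with associated operator
$h\in\cT$, and we set
$$
f(\alpha,h)=\max_{Q\in\cQ}\{\alpha\Psi(Q)+\tr(hQ)-\cJ_\alpha(Q)\}.
$$
A finite partition $S_1,\dots,S_k$ of $S$ is {\it $\eta$-fine} if its cells have positive measure, negligible
boundary and diameter at most $\eta$, and if $W$, $\kappa$, $\sqrt v$ and $e$ oscillate by at most $\eta$ on cells
(or products of cells). Such partitions exist for all $\eta>0$, since $\nu$ has full support. We choose a point in
each cell and call $\bar x$ the point chosen in the cell of $x$. Let $\Pi$ be the orthogonal projection on the
functions which are constant on cells. Replacing $W,\kappa,s,e$ by their values at the chosen points, we get
objects $W^\eta,D^\eta_\omega,\Psi^\eta,\cI^\eta,\cJ^\eta,h^\eta,f^\eta$ on the range of $\Pi$, that is on
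$\{1,\dots,k\}$.

\begin{lem}\label{disc}
(i) For $\eta$ small, $\|D^\eta_\omega\|\leq C|\hp(\omega)|$ and $I+D^\eta_\omega\geq cI$. The same holds for
$D_\omega$.

\vip

(ii) As $\eta\to0$, $\Psi^\eta(\Pi Q\Pi)\to\Psi(Q)$ uniformly on $\cQ$. In particular, $\Psi$ is weakly continuous
and the maximum in $f(\alpha,h)$ is attained. Furthermore, $f^\eta\to f(\alpha,h)$.

\vip

(iii) We have $2\Psi(I)=\int_0^\infty\|\sum_{n\geq1}\varphi^{\star n}(t)W^n\|^2dt$.
\end{lem}

\begin{proof}
Fix, for the rest of the paper, $p'\in(p,1/\Lambda)$. If $\eta\leq p'-p$, the kernel of $(W^\eta)^n$ lies between
$0$ and $(p')^{n-1}$, as does that of $W^n$. This gives (i) and, by the resolvent identity,
$\|D^\eta_\omega-D_\omega\|\leq C\eta|\hp(\omega)|$. The derivative of $y-\log(1+y)$ is bounded by $C|y|$ on
$[c-1,\infty)$. Hence replacing $D_\omega$ by $D^\eta_\omega$ changes $\Psi_\omega(Q)$ by at most
$C\eta|\hp(\omega)|^2$, and the result depends only on $\Pi Q\Pi$. Since $\hp\in L^2$, the uniform convergence
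follows. The maximum is attained because $\cJ_\alpha$ is lower semicontinuous.

\vip

Let $\cJ^\Pi$ be defined as $\cJ_\alpha$, with the supremum restricted to the $h'$ such that $h'=\Pi h'\Pi$.
For such an $h'$, with side information $U$, we have $\cI_\alpha(h')=\bI(x;U)+\bI(x;R|U)$. The first term is not
changed by the discretization. The second one is a mean of differences of differential entropies of mixtures of
the laws $\cN(\kappa(y),s^2(y))$. Such an entropy is a continuous function of the mixing measure, on a compact set,
and the discretization moves this measure by at most $\eta$ in Wasserstein distance.
So $\cI^\eta(h')-\cI_\alpha(h')\to0$ uniformly in $h'$, and $\cJ^\eta(\Pi Q\Pi)-\cJ^\Pi(Q)\to0$ uniformly in $Q$.

Since $\cJ^\Pi\leq\cJ_\alpha$, we get $\liminf f^\eta\geq f(\alpha,h)$. Conversely, if $Q_\eta\to Q$ weakly, then
$\liminf\cJ^\Pi(Q_\eta)\geq\cJ_\alpha(Q)$, because $\Pi h'\Pi\to h'$ in trace norm for each $h'\in\cT$.
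Applied to maximizers, this gives $\limsup f^\eta\leq f(\alpha,h)$.

\vip

By approximation, it suffices to check (iii) for $W^\eta$, which has finite rank. For a finite rank $W$, expanding the
logarithm of the determinant gives
$$
\Psi_\omega(I)=\Big\|\sum_{n\geq1}\hp(\omega)^nW^n\Big\|^2+2\,{\rm Re}\sum_{n\geq2}(1-1/n)\hp(\omega)^n\tr(W^n).
$$
This is even in $\omega$. For $n\geq2$, $\int_\rr\hp^n=2\pi\varphi^{\star n}(0)=0$. The Plancherel formula
concludes the proof.
\end{proof}

\section{The Hawkes processes}\label{sh}

Subsections \ref{smat} and \ref{ssa} contain estimates on the graph and on the intensities. The entropy bound of
Subsection \ref{sent} is the place where the randomness of the edges is averaged out. We prove an invariance
principle in Subsection \ref{slin} and Theorem \ref{mr} in Subsection \ref{sconc}.

\subsection{Study of a random matrix}\label{smat}
We introduce $A=\theta/N$, $\bar A=(W(x_i,x_j)/N)_{i,j}$, $\xi=N(A-\bar A)$, $\zeta=N^{-1/2}\xi\bun$ and
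$$
\Omega_N=\big\{|||\xi|||\leq C_0\sqrt N,\;\;\max_i|\zeta_i|\leq N^{1/4},\;\;|\bar A\zeta|\leq N^{1/4}\big\}.
$$
An $N\times n$ matrix with independent, centered, uniformly sub-Gaussian entries has operator norm at most
$C(\sqrt N+\sqrt n+y)$ with probability at least $1-2e^{-y^2}$, see \cite[Theorem 4.4.5]{ve}. Together with the
Hoeffding inequality and $\E[|\bar A\zeta|^2]\leq1$, this shows that $\Pr(\Omega_N)\to1$ if $C_0$ is large.

\vip

{\it From now on, we work conditionally on $\Omega_N$, with $N$ large.} By symmetry, $\bx$ is still uniform.
The conditioning changes the law of $(\bx,\theta,\bZ)$ by $o(1)$ in total variation. It thus changes the mean squared
errors by $o(1)$ and the log-likelihood by $o(1)$ in probability. For the mutual information, see the end of
Subsection \ref{sconc}.

\vip

We put $\Gamma_\omega=(I-\hp(\omega)A)^{-1}$ and $r(t)=\sum_{n\geq1}\varphi^{\star n}(t)A^n$, and define
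$\bar\Gamma_\omega$, $\bar r$ in the same way from $\bar A$. The function
$\rho=\sum_{n\geq1}(p')^{n-1}\varphi^{\star n}$ is bounded and integrable.

\begin{lem}\label{mat}
(i) The entries of $r(t)$ and $\bar r(t)$ lie in $[0,\rho(t)/N]$.

\vip

(ii) $|||\Gamma_\omega-\bar\Gamma_\omega|||\leq CN^{-1/2}$ and
$\int_0^\infty\|r(t)-\bar r(t)-\varphi(t)\xi/N\|^2dt\leq C/N$.

\vip

(iii) $|\zeta|\leq C\sqrt N$ and $|A\zeta|\leq CN^{1/4}$.

\vip

(iv) For each $n\geq1$, $\max_{i,j}|N\bar A^n(i,j)-W^n(x_i,x_j)|\to0$.
\end{lem}

\begin{proof}
Since $A\bun=p\bun+N^{-1/2}(\gamma_N(\bx)+\zeta)$, the row sums of $A$ are at most $p'$. The same holds for
$\bar A$. So the entries of $A^n$ and $\bar A^n$ are at most $(p')^{n-1}/N$, whence (i).
The first bound of (ii) follows from the resolvent identity. For the second one, write
$A^n-\bar A^n=\sum_{j<n}A^j(\xi/N)\bar A^{n-1-j}$. If $n\geq2$, each term contains a positive power of $A$ or
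$\bar A$, which we bound in Hilbert-Schmidt norm. This gives $\|A^n-\bar A^n\|\leq Cn(p')^nN^{-1/2}$, while
$\varphi^{\star n}$ has $L^2$ norm at most $C\Lambda^n$. Point (iii) follows from the definition of $\Omega_N$,
and (iv) from the uniform continuity of $W$ and $\nu_N\to\nu$.
\end{proof}

\subsection{Preliminary stochastic analysis}\label{ssa}
Let $M$ be the vector of the orthogonal martingales $M^i_t=Z^i_t-\int_0^t\lambda^i_sds$. We put
$\delta_t=(\lambda^i_t-\lambda^0_t)_i$, $u_t=\Et[\delta_t]$ and
$$
u_*=\Lambda mN^{-1/2}\big[\zeta+((I-\Lambda W)^{-1}\gamma)(\bx)\big].
$$

\begin{lem}\label{mom}
The following holds uniformly in $t\geq0$ and in $(\bx,\theta)\in\Omega_N$.

\vip

(i) $\delta_t=u_t+\int_0^{t-}r(t-s)dM_s$, with $|u_t|\leq C$ and $|u_t-u_*|\leq\iota(t)+o(1)$, for some bounded
function $\iota$, not depending on $N$, which decreases to $0$.

\vip

(ii) If $a^1,\dots,a^N$ are predictable and $|a^j_s|\leq a(s)$ with $a$ deterministic, then
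$$
\Et\Big[\Big|\sum_j\int a^j_sdM^j_s\Big|^4\Big]\leq CN^2\Big(\int a^2\Big)^2+CN\int a^4 .
$$

(iii) $\Et[|\delta_t|^2]\leq C$ and $\max_i\Et[|\delta^i_t|]+\sum_i\Et[|\delta^i_t|^3]\leq CN^{-1/4}$.
\end{lem}

\begin{proof}
Put $y=N^{-1/2}(\gamma_N(\bx)+\zeta)$ and $q=\varphi\star\lambda^0$, which increases to $\Lambda m$.
By \eqref{sN},
$$
\delta_t=q_ty+\int_0^{t-}\varphi(t-s)A\,dM_s+\int_0^t\varphi(t-s)A\delta_sds .
$$
Iterating this linear equation, as in \cite[Section 3]{df}, we get the formula of (i) with
$u_t=q_ty+(r\star q)(t)y$. By Lemma \ref{mat}-(i), $|u_t|\leq C$, $\max_i|u^i_t|\leq CN^{-1/4}$ and
$|u_t-\Lambda m\Gamma_0y|\leq\iota(t)$. By Lemma \ref{mat}-(iii), $|\Gamma_0\zeta-\zeta|\leq CN^{1/4}$.
By Lemma \ref{mat}-(ii)-(iv), $|\Gamma_0\gamma_N(\bx)-((I-\Lambda W)^{-1}\gamma)(\bx)|=o(\sqrt N)$.
This proves (i).

In particular $\Et[\lambda^j_t]\leq C$, and then $\Et[(\lambda^j_t)^2]\leq C$ by the It\^o isometry.
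The Burkholder inequality bounds the left side of (ii) by $C\Et[(\sum_j\int a^2dZ^j)^2]$, and we conclude by
writing $dZ^j=\lambda^jds+dM^j$. Finally, (ii) gives $\Et[|\delta^i_t-u^i_t|^4]\leq CN^{-2}$, whence (iii).
\end{proof}

For a bounded function $w$ supported in $[0,T]$, we introduce the vectors
$$
g(w)=m^{-1/2}\int w(t)(dZ_t-\lambda^0_t\bun dt),\qquad\cM(w)=m^{-1/2}\int w(t)dM_t .
$$
The first one is observed. For $\Delta\geq1$, $b=1,\dots,\lfloor T/\Delta\rfloor$ and $\omega$ a positive multiple
of $2\pi/\Delta$, let
$$
w_0=T^{-1/2}\indiq_{[0,T]},\qquad w_{b,\omega}(t)=\Delta^{-1/2}e^{-i\omega t}\indiq_{((b-1)\Delta,b\Delta]}(t).
$$
The functions $w_0$, $\sqrt2\,{\rm Re}\,w_{b,\omega}$ and $\sqrt2\,{\rm Im}\,w_{b,\omega}$ are orthonormal.
We write $g_0=g(w_0)$ and $g_{b,\omega}=g(w_{b,\omega})$. We also put
$\rho_\Delta=\int_0^\infty\rho(t)\min\{1,t/\Delta\}^{1/2}dt$, which tends to $0$ as $\Delta\to\infty$.

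\begin{lem}\label{four}
We have
$$
g_0=\cM(w_0)+\Lambda\sqrt{\alpha m}\,\zeta+\kappa(\bx)+J_0,\qquad
g_{b,\omega}=\Gamma_\omega\cM(w_{b,\omega})+J_{b,\omega},
$$
with $\Et[|J_0|^2]=o(N)$ and $\Et[|J_{b,\omega}|^2]^{1/2}\leq C\rho_\Delta+C\sqrt\Delta\,\iota((b-1)\Delta)+o(1)$,
uniformly in $b$ and $(\bx,\theta)$.
\end{lem}

\begin{proof}
By Lemma \ref{mom}-(i) and the Fubini theorem,
$$
g(w)=\cM(w)+m^{-1/2}\int w(t)u_tdt+m^{-1/2}\int_0^T\Big[\int_0^\infty w(s+t)r(t)dt\Big]dM_s .
$$
For $w_0$, the last term is bounded in $L^2$ since $\|r\|\leq\rho$, and the second one is
$\sqrt{T/m}\,u_*+o(\sqrt N)$. For $w=w_{b,\omega}$, we may replace $u_t$ by $u_t-u_*$, because $\int w=0$.
The function $w(\cdot+t)-e^{-i\omega t}w$ has squared $L^2$ norm at most $2\min\{1,t/\Delta\}$. By the Minkowski
inequality, the last term is thus within $C\rho_\Delta$ of $(\Gamma_\omega-I)\cM(w)$ in $L^2$.
\end{proof}

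\subsection{The entropy given the positions}\label{sent}
Let $P_\bx$ be the law of $\bZ_{[0,T]}$ given $\bx$, and define $P_{\bx,\zeta}$ and $P_{\bx,\theta}$ similarly.
We put $\hat\xi_t=\E[\xi|\bx,\zeta,\bZ_{[0,t]}]$.

\begin{prop}\label{ent}
We have $\E[\|\hat\xi_T\|^2]\leq CN\log N$ and
$$
\E[\bH(P_\bx|P^0)]\leq N(\cE_\alpha+\alpha\Psi(I))+o(N).
$$
\end{prop}

\begin{proof}
By symmetry, we may treat $\bx$ as deterministic.

\vip

{\it Step 1.} Given $\zeta$, the intensity of $\bZ$ in its own filtration is $\lambda^0_t\bun+\hat\delta_t$, with
$\hat\delta_t=\E[\delta_t|\zeta,\bZ_{[0,t)}]$. We use the Girsanov formula for point processes,
see \cite[Chapter VI]{br}, the inequality $(1+y)\log(1+y)-y\leq y^2/2+|y|^3$, Lemma \ref{mom}-(iii) and
$\lambda^0_t\to m$. This gives
\begin{equation}\label{gir}
\E[\bH(P_{\bx,\zeta}|P^0)]\leq\frac1{2m}\int_0^T\E[|\hat\delta_t|^2]dt+o(N).
\end{equation}
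The same argument with $\delta$ instead of $\hat\delta$ shows that $\E[\bH(P_{\bx,\theta}|P^0)]\leq CN$.

\vip

{\it Step 2.} The vector $\zeta$ takes at most $(N+1)^N$ values, and
$\bI(\theta;\bZ_{[0,T]}|\zeta)\leq\E[\bH(P_{\bx,\theta}|P^0)]$. So $\bI(\theta;\zeta,\bZ_{[0,T]})\leq CN\log N$.
Up to the term $-\log\Pr(\Omega_N)$, this is the mean entropy of the posterior law of $\theta$ relative to the
product of the Bernoulli$(W(x_i,x_j))$ laws. Entropy relative to a product dominates the sum of the entropies of the
marginals. The Pinsker inequality thus gives $\E[\|\hat\xi_T\|^2]\leq CN\log N$. Since $\hat\xi$ is a martingale,
we also get
\begin{equation}\label{incr}
\int_\Delta^T\E[\|\hat\xi_t-\hat\xi_{t-\Delta}\|^2]dt\leq C\Delta N\log N .
\end{equation}

{\it Step 3.} Let $\Xi_t=N^{-1}\xi\int_0^{t-}\varphi(t-s)dM_s$ and $\hat\Xi_t=\E[\Xi_t|\zeta,\bZ_{[0,t)}]$.
The vector $\Xi_t$ is not small, but we show that $\int_0^T\E[|\hat\Xi_t|^2]dt=o(N)$.
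For $t\geq\Delta$, let
$$
Y_t=\int_{t-\Delta}^{t-}\varphi(t-s)dM_s,\qquad Y'_t=\int_{t-\Delta}^{t-}\varphi(t-s)(dZ_s-\lambda^0_s\bun ds).
$$
Then $Y'_t$ is observed, $\E[|Y_t-Y'_t|^2]\leq C$ and $\E[|Y_t|^4]\leq CN^2$ by Lemma \ref{mom}. The matrices
$\xi$ and $\hat\xi_t$ have operator norm at most $C_0\sqrt N$. We replace $\Xi_t$ by $N^{-1}\xi Y'_t$, take the
conditional expectation and come back to $Y_t$. This gives
$$
\E[|\hat\Xi_t|^2]\leq C\int_\Delta^\infty\varphi^2+\frac CN+\frac C{N^2}\E[|\hat\xi_{t-\Delta}Y_t|^2]
+\frac C{N^2}\E[|(\hat\xi_t-\hat\xi_{t-\Delta})Y_t|^2].
$$
The matrix $\hat\xi_{t-\Delta}$ is known at time $t-\Delta$ and its entries are bounded by $1$. By the It\^o
isometry and Lemma \ref{mom}-(iii),
$$
\E[|\hat\xi_{t-\Delta}Y_t|^2]\leq C\E[\|\hat\xi_T\|^2]+CN^2\sup_{j,s}\E[|\delta^j_s|]=o(N^2).
$$
Bounding $\hat\xi_t-\hat\xi_{t-\Delta}$ once in operator norm and once in Hilbert-Schmidt norm, we find
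$$
\E[|(\hat\xi_t-\hat\xi_{t-\Delta})Y_t|^2]\leq CN^{3/2}\E[\|\hat\xi_t-\hat\xi_{t-\Delta}\|^2]^{1/2}.
$$
By \eqref{incr}, the time average of this bound is at most $CN^{3/2}(\Delta\log N)^{1/2}=o(N^2)$.
So $\limsup N^{-1}\int_0^T\E[|\hat\Xi_t|^2]dt\leq C\int_\Delta^\infty\varphi^2$, and we let $\Delta\to\infty$.

\vip

{\it Step 4.} By Lemmas \ref{mat}-(ii) and \ref{mom}-(i), $\delta_t=u_*+\int_0^{t-}\bar r(t-s)dM_s+\Xi_t$, up to an
error whose mean square has integral $o(N)$ over $[0,T]$. The first two terms are orthogonal in $L^2$.
By Step 3, the Jensen inequality and $\Et[\lambda^j_s]\leq m+o(1)$, \eqref{gir} becomes
\begin{align*}
\E[\bH(P_{\bx,\zeta}|P^0)]&\leq\frac T{2m}\Big(\E[|u_*|^2]+m\int_0^\infty\|\bar r(t)\|^2dt\Big)+o(N)\\
&\leq\frac N2\int(\kappa^2+s^2-1)d\nu+N\alpha\Psi(I)+o(N).
\end{align*}
We used Lemmas \ref{mat}-(iv) and \ref{disc}-(iii) and the fact that, before conditioning on $\Omega_N$, $\zeta_i$
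is centered with variance $v(x_i)+o(1)$.

\vip

{\it Step 5.} We have $\bH(P_\bx|P^0)=\E[\bH(P_{\bx,\zeta}|P^0)]-\bI(\zeta;\bZ_{[0,T]})$. The $\zeta_i$ are
independent before conditioning, so that $\bI(\zeta;\bZ_{[0,T]})\geq\sum_i\bI(\zeta_i;g^i_0)+\log\Pr(\Omega_N)$.
Outside a set of $o(N)$ indices, $J^i_0\to0$ uniformly in $L^2$. Consider a sequence of such indices along which
$x_i$ tends to some $y$. Then $\zeta_i$ tends in law to $\cN(0,v(y))$. Given $\theta$, $\cM^i(w_0)$ tends in law to
$\cN(0,1)$ by the martingale central limit theorem, since the jumps vanish and the bracket tends to $1$.
Mutual information is lower semicontinuous for the convergence in law, so Lemma \ref{four} gives
$\liminf\bI(\zeta_i;g^i_0)\geq\log s(y)$. By compactness of $S$,
$\bI(\zeta;\bZ_{[0,T]})\geq N\int\log s\,d\nu-o(N)$. Together with Step 4, this ends the proof.
\end{proof}

\subsection{An invariance principle}\label{slin}
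Let $\mathbf w$ be the list of $w_0$ and of finitely many $w_{b,\omega}$, and $\cM=\cM(\mathbf w)$. Let
$\sB=\sB(\mathbf w)$ be defined as $\cM$, with a standard $N$-dimensional Brownian motion in place of $m^{-1/2}M$.
It is a standard Gaussian vector. For a function $\Phi$ of such a vector, we denote by $\partial_{j,t}$ the
derivative in the direction which equals $\mathbf w(t)$ on the coordinates of the individual $j$ and $0$ elsewhere.

\begin{lem}\label{lind}
For each $N$, let $\Phi$ be smooth and bounded, with bounded derivatives up to order $3$. Assume that
$|\partial^l_{j,t}\Phi|\leq C_1N^{-l/2}$ for all $j$, $t$ and $l=1,2,3$. Then
$$
\Et[\Phi(\cM)]=\E[\Phi(\sB)]+o(N)\quad\hbox{and}\quad
\log\int e^{\Phi(g(\mathbf w))}dP^0=\log\E[e^{\Phi(\sB)}]+o(N),
$$
uniformly in $(\bx,\theta)$ and in $\Phi$, for a given $C_1$.
\end{lem}

\begin{proof}
Let $\Phi_t(y)=\E[\Phi(y+\sB(\mathbf w\indiq_{(t,T]}))]$ and $\cM_t=\cM(\mathbf w\indiq_{[0,t]})$. The function
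$\Phi_t$ satisfies the same bounds as $\Phi$, and $\partial_t\Phi_t=-\frac12\sum_j\partial^2_{j,t}\Phi_t$.
We apply the It\^o formula to $\Phi_t(\cM_t)$ and expand the jumps to order two. The first order terms are
compensated, and the drift is
$$
\sum_{j=1}^N\Big[\frac{\lambda^j_t-m}{2m}\,\partial^2_{j,t}\Phi_t(\cM_t)+O(\lambda^j_tN^{-3/2})\Big].
$$
By Lemma \ref{mom}-(iii), its mean is $O(m-\lambda^0_t+N^{-1/4})$, whose integral over $[0,T]$ is $o(N)$.

Under $P^0$, $g(\mathbf w)$ is the vector $\cM$ built with the intensities $\lambda^0_t$. We repeat the computation
with $\Phi'=e^\Phi$. Now $|\partial^l_{j,t}\Phi'|=O(N^{-l/2})\Phi'$, the same holds for $\Phi'_t$, and
$\Phi'_t$ varies by a bounded factor along a jump. The drift is thus
$O(m-\lambda^0_t+N^{-1/2})\Phi'_t(\cM_t)$, and the Gronwall lemma gives the second claim.
\end{proof}

\subsection{Conclusion}\label{sconc}
We prove a little more than Theorem \ref{mr}, in view of the next section. Let $e:S\to\rr^d$ be continuous, with
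associated operator $h$, and $U_i=e(x_i)+G_i$, with independent standard Gaussian vectors $G_i$.
Let $\cL$ be the log-likelihood ratio of $(\bZ_{[0,T]},U)$ with respect to the product of $P^0$ and of the standard
Gaussian law.

\begin{prop}\label{main}
Conditionally on $\Omega_N$, $\cL/N\to\cE_\alpha+f(\alpha,h)$ in $L^1$, and
$$
N^{-1}\bI(\bx;\bZ_{[0,T]},U)\to\alpha\Psi(I)+\tr\,h-f(\alpha,h).
$$
\end{prop}

\begin{proof}
We put $z_0=\cE_\alpha+f(\alpha,h)$ and $z_1=\cE_\alpha+\tr\,h+\alpha\Psi(I)$. We fix $\e\in(0,1)$ and
$\omega_*\geq1$ such that $\int_{\omega_*}^\infty|\hp|^2\leq\e$. We consider an $\eta$-fine partition and a block
length $\Delta$, to be chosen later. Let $\cO$ be the set of the multiples of $2\pi/\Delta$ in $(0,\omega_*]$ and
$n=\lfloor T/\Delta\rfloor$, so that $n|\cO|\leq C\omega_*N$. Let $\sigma_i$ be the index of the cell of $x_i$.
Then $\sigma$ is uniform on a set $\cS_N$ as in Subsection \ref{sfin}.

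\vip

{\it Step 1.} We build a substitute for the likelihood. Let $\ell_a$ be the log-density of $(R,e(x)+G)$ given that
$x$ is the point chosen in $S_a$, and $\ell_\omega$ that of the Gaussian law with covariance $I+D^\eta_\omega$.
Both are taken with respect to the standard Gaussian law, which we denote by $\mathsf g$. Each of these functions
$\ell$ is a quadratic polynomial. By Lemma \ref{disc}-(i), its Hessian has operator norm at most $C$, and
$\ell^2+|\nabla\ell|^2$ has mean at most $C$ under $\mathsf g$ and under $e^\ell\mathsf g$. These constants do not
depend on the partition.

Let $\chi:\rr\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[0,1]$. We put
$\chi_L=\chi((\ell^2+|\nabla\ell|^2)/L)$ and $\tilde\ell=\chi_L\ell-\log\int e^{\chi_L\ell}d\mathsf g$.
Since $e^{\chi_L\ell}\leq e^\ell+\indiq_{\{\chi_L<1\}}$, the Markov and Cauchy-Schwarz inequalities give
$\int(\ell-\tilde\ell)e^\ell d\mathsf g\leq CL^{-1/2}$. We fix $L$ so that this is at most $\e/\omega_*$.
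The derivatives of $\tilde\ell$ of order at most $3$ in unit directions are then bounded by some $C_\e$, which
depends neither on $\eta$ nor on $\Delta$. For $\tau\in\cS_N$, we introduce
$$
H_\tau=\sum_{i=1}^N\tilde\ell_{\tau_i}(g^i_0,U_i)+\sum_{b=1}^n\sum_{\omega\in\cO}\tilde\ell_\omega(V_\tau^*g_{b,\omega}),
\qquad\tilde\cL=\log\Big(\frac1{|\cS_N|}\sum_{\tau\in\cS_N}e^{H_\tau}\Big).
$$

{\it Step 2.} The following holds both for the Hawkes model and for the Gaussian model associated with the partition.
Let $\cK$ be the mean entropy, relative to the reference law, of the law of the data given the positions.
Let $c_N$ be the logarithm of the reference mean of $e^{H_\tau}$, which does not depend on $\tau$. We claim that
\begin{equation}\label{sand}
0\leq\cK-\E[H_\sigma]+c_N\quad\hbox{and}\quad\E[|\cL-\tilde\cL+c_N|]\leq\cK-\E[H_\sigma]+c_N+2 .
\end{equation}
Indeed, $\cK-\E[H_\sigma]+c_N$ is the mean entropy of the law of the data given the positions, relative to the law
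with density $e^{H_\sigma-c_N}$. By convexity, it dominates the relative entropy of the two mixtures, which is
$\E[\cL-\tilde\cL+c_N]$. Finally, the negative part of a log-likelihood ratio has mean at most $1$.

\vip

{\it Step 3.} In the Gaussian model, $c_N=0$ and $\cK-\E[H_\sigma]\leq(N+n|\cO|)\e/\omega_*\leq C\e N$.
The side information is equivalent to $U^{h^\eta}$. We apply Proposition \ref{gauss} with $t=\alpha/\Delta$.
As $\Delta\to\infty$, the Riemann sum $\Delta^{-1}\sum_{\omega\in\cO}\Psi^\eta_\omega$ converges uniformly to a
function within $C\e$ of $\Psi^\eta$. By Lemma \ref{disc}, if $\eta$ is small and then $\Delta$ is large, the limits of
$\cL/N$ and $\cK/N$ are within $C\e$ of $z_0$ and $z_1$. So \eqref{sand} gives
\begin{equation}\label{goal}
\limsup_{N\to\infty}\Big(\E\big[|\tilde\cL/N-z_0|\big]+\big|\E[H_\sigma]/N-z_1\big|\Big)\leq C\e .
\end{equation}

{\it Step 4.} We show that \eqref{goal} also holds for the Hawkes model, by modifying the arguments of the
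$H_\tau$ four times. The changes of $\tilde\cL$ and of $H_\sigma$ are bounded by the largest change of the $H_\tau$.

\vip

(a) We delete the terms $J_0$ and $J_{b,\omega}$ of Lemma \ref{four}. Each $H_\tau$ changes by at most
$C_\e(\sum_i|J^i_0|+\sum_{b,\omega}|J_{b,\omega}|)$, of which the mean is at most $C_\e\rho_\Delta N+o(N)$.

\vip

(b) Given $(\bx,\theta,U)$, each $H_\tau$ is now a function of $\cM$. The derivative $\partial_{j,t}$ acts only on
$g^j_0$ and on the $|\cO|$ vectors $V_\tau^*g_{b,\omega}$ of one block. All of them move at speed $O(N^{-1/2})$,
because the columns of $\Gamma_\omega$ have bounded $\ell^1$ norms by Lemma \ref{mat}-(i). So the $H_\tau$ satisfy the
assumption of Lemma \ref{lind} with a common constant. By the chain rule, so do $\tilde\cL$ and
$[\e^2N^2+(\tilde\cL-Nz_0)^2]^{1/2}$. Replacing $\cM$ by an independent $\sB$ thus changes the left side of
\eqref{goal} by at most $\e$.

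\vip

(c) We replace $\Gamma_\omega$ by $\bar\Gamma_\omega$. Let $\sB_\omega$ be the $N\times n$ standard Gaussian matrix
with columns $\sB(w_{b,\omega})$. For all $\tau$,
$$
\sum_{b=1}^n|V_\tau^*(\Gamma_\omega-\bar\Gamma_\omega)\sB(w_{b,\omega})|\leq
\sqrt{nk}\;|||\Gamma_\omega-\bar\Gamma_\omega|||\;|||\sB_\omega|||.
$$
By Lemma \ref{mat}-(ii), the mean of the right side is $O(\sqrt N)$.

\vip

(d) We have $\|\bar A-V_\sigma W^\eta V_\sigma^*\|\leq\eta+o(1)$. Replacing $\bar\Gamma_\omega$ by
$(I-\hp(\omega)V_\sigma W^\eta V_\sigma^*)^{-1}$ thus moves each $g_{b,\omega}$ by at most $C\eta+o(1)$ in $L^2$,
and gives it the covariance $I+V_\sigma D^\eta_\omega V_\sigma^*$. We also replace $e(x_i)$ and $\kappa(x_i)$ by
$e(\bar x_i)$ and $\kappa(\bar x_i)$, and $\zeta_i$ by $v(\bar x_i)^{1/2}G'_i$, with i.i.d. standard Gaussian $G'_i$
independent of $(\bx,\sB,G)$. By the central limit theorem and since $\Pr(\Omega_N)\to1$, this can be done in such a
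way that $\E[\min\{1,|\zeta_i-v(x_i)^{1/2}G'_i|\}]\to0$ uniformly in $i$. As the $\tilde\ell$ are bounded and
Lipschitz, the largest change of the $H_\tau$ has mean at most $C_\e\eta N+o(N)$.

\vip

We have arrived at the Gaussian model. It remains to require, in Step 3, that $C_\e(\eta+\rho_\Delta)\leq\e$.

\vip

{\it Step 5.} In the Hawkes model, $c_N=o(N)$: apply the second claim of Lemma \ref{lind} for fixed $U$, then
integrate in $U$. By Proposition \ref{ent}, $\cK\leq Nz_1+o(N)$. Hence \eqref{sand} and \eqref{goal} give
$$
\limsup|\cK/N-z_1|\leq C\e\quad\hbox{and}\quad\limsup\E[|\cL/N-z_0|]\leq C\e .
$$
Since $\e$ is arbitrary and $\bI(\bx;\bZ_{[0,T]},U)=\cK-\E[\cL]$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
We take $e=0$ in Proposition \ref{main}. It remains to remove the conditioning in the mutual information.
Revealing $\indiq_{\Omega_N}$ changes it by at most $\log2$, and its conditional value on $\Omega_N^c$ is at most
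$\log N!$. The bounds quoted in Subsection \ref{smat} give $\Pr(\Omega_N^c)\leq CN^{-1/2}$. So the two
mutual informations differ by $O(N^{1/2}\log N)$.
\end{proof}

\section{Optimal estimation}\label{se}

We start with two bounds on $\cJ_\alpha$.

\begin{lem}\label{bj}
(i) If $h\in\cT$ vanishes on the constants and its kernel is bounded by $1/2$, then
$\cJ_\alpha(Q)\geq\tr(hQ)-4\|h\|^2$. In particular, $\cJ_\alpha(Q)\to0$ forces $Q\to Q_0$ weakly, even if $\alpha$
varies.

\vip

(ii) For a partition with $k$ cells, $\cJ_\alpha(\Pi)\leq\log k+\bI(x;R)$. Moreover,
$\bI(x;R)\leq\frac12\log(1+C\alpha)$, with $C$ independent of $\alpha$.
\end{lem}

\begin{proof}
Put $U=e(x)+G$. Then $\tr\,h-\bI(x;U)$ is the entropy of the law of $U$ relative to the standard Gaussian law.
It is at most the logarithm of the second moment of the density, which is
$\log\iint e^{2h(y,y')}\nu(dy)\nu(dy')\leq4\|h\|^2$. This gives the inequality of (i). The last claim of (i) follows
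by taking $h=t\,u\otimes u$, with $u$ bounded and centered and $t$ small.

If $a$ is the cell of $x$, then $\bI(x;R,U)\leq\log k+\bI(x;R)+\bI(x;U|a)$. The last term is at most half the mean
conditional variance of $e(x)$, that is $\tr(h(I-\Pi))$. Finally, $\bI(x;R)\leq\frac12\log\Var R$ because $s\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr2}]
We still work conditionally on $\Omega_N$. Let $(e_j)$ be an orthonormal basis of $L^2(\nu)$ made of real continuous
functions, whose span is dense in $C(S)$. For $d$ fixed, we identify $d\times d$ matrices with operators on the
span of $e_1,\dots,e_d$, and we write $Q^{(d)}$ for the compression of $Q$ to this span. We use
Subsection \ref{sside} with $X=(e_j(x_i))_{i,j}$ and $Y=\bZ_{[0,\alpha N]}$. By Proposition \ref{main},
Lemma \ref{side}-(iii) applies with $F=\cE_\alpha+f(\alpha,\cdot)$. For any data $Y'$, we set
$$
\cC_N(K;Y')=\frac1{N^2}\sum_{i,j=1}^N\E\big[|\E[K(x_i,x_j)|Y']|^2\big].
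$$
This quantity increases with the data. By exchangeability, $\cC_N(K;Y)$ is within $O(1/N)$ of the expectation
in (ii).

\vip

{\it Step 1.} We prove (i). Call $h$ regular if it is positive definite and if the convex function
$f(\alpha,\cdot)$ is differentiable at $h$. Every maximizer $Q$ in $f(\alpha,h)$ provides a subgradient, so that
$Q^{(d)}=\nabla f(\alpha,h)=\lim\nabla F_N(h)$ when $h$ is regular. By Lemma \ref{side}-(i), this matrix is
nondecreasing in $h$ and in $\alpha$. It thus has a limit $Q_{\alpha,d}$ as $h\to0$ along regular points, which is
nondecreasing in $\alpha$. By compactness and upper semicontinuity, $Q_{\alpha,d}$ is the compression of a maximizer in
$f(\alpha,0)$, that is of a minimizer in \eqref{form}.

Let $Q$ be any such minimizer, let $h$ be regular, and let $y\in\Sp$ with $y\leq h$. Then
$$
\langle y,Q^{(d)}\rangle\leq f(\alpha,y)-f(\alpha,0)=\lim[F_N(y)-F_N(0)]\leq\langle y,\nabla f(\alpha,h)\rangle .
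$$
Hence $Q^{(d)}\leq Q_{\alpha,d}$. We choose for each $d$ a minimizer with compression $Q_{\alpha,d}$. Any weak limit
point $Q_\alpha$, as $d$ increases to the dimension of $L^2(\nu)$, is a minimizer which dominates all the others.
It satisfies $Q_\alpha^{(d)}=Q_{\alpha,d}$ for all $d$, and (i) follows.

\vip

{\it Step 2.} Let $K=\sum_{j,l\leq d}\sK_{jl}\,e_j\otimes e_l$. Then $\cC_N(K;Y,U^h)=\E[\tr(\sK^*O\sK O^*)]$.
By Lemma \ref{side}, every subsequence has a further subsequence along which, for almost every $h$,
\begin{equation}\label{cs}
\cC_N(K;Y,U^h)\to\tr\big(\sK^*\,\nabla f(\alpha,h)\,\sK\,\nabla f(\alpha,h)\big).
\end{equation}
The right side tends to $\|Q_\alpha^{1/2}KQ_\alpha^{1/2}\|^2$ as $h\to0$. This proves the inequality of (ii) for such
$K$, and then for all continuous $K$ by uniform approximation.

\vip

{\it Step 3.} We now get rid of the side information. We fix $\omega>0$ and $\alpha'<\alpha$, and we prove that
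\begin{equation}\label{low}
\liminf_{N\to\infty}\cC_N(D_\omega;\bZ_{[0,\alpha N]})\geq\|Q_{\alpha'}^{1/2}D_\omega Q_{\alpha'}^{1/2}\|^2 .
\end{equation}
The kernel $D_\omega$ is continuous. We choose $K$ as in Step 2, with $\sK$ Hermitian and $\sup|K-D_\omega|\leq\e$.
Let $\Delta\geq 1$ be a multiple of $2\pi/\omega$. Since $\bI(U^h;Y)\leq\bI(U^h;\bx)\leq C_KN\tr\,h$, the chain rule
provides a block $b$, starting at a time $t=(b-1)\Delta\in[\alpha'N,\alpha N-\Delta]$, such that
$$
\bI(U^h;\bZ_{[0,t+\Delta]}\,|\,\bZ_{[0,t]})\leq j_h:=C_K\Delta\,\tr\,h/(\alpha-\alpha').
$$
Let $\bx'$ be sampled from the law of $\bx$ given $(\bZ_{[0,t]},U^h)$, and $\bx''$ from its law given $\bZ_{[0,t]}$,
with independent randomness. The entropy of the law of $(\bx',\bZ_{[0,t+\Delta]})$ relative to that of
$(\bx'',\bZ_{[0,t+\Delta]})$ is $\bI(\bx';\bZ_{[0,t+\Delta]}|\bZ_{[0,t]})\leq j_h$. These laws are thus within
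$\sqrt{j_h}$ in total variation.

We test them with $\Theta'=z^*\sK z-\tr\,\sK$, where $z=N^{-1/2}X'^*g_{b,\omega}$ and $X'=(e_j(x'_i))_{i,j}$.
We define $\Theta''$ in the same way from $\bx''$. By Lemma \ref{four}, $z$ is within $C_K\rho_\Delta+o(1)$, in $L^2$, of
$\tilde z=N^{-1/2}X'^*\Gamma_\omega\cM(w_{b,\omega})$. The process $M$ remains a martingale after time $t$ when $\bx'$
is added to the filtration. Thus $\E[|\tilde z|^4]\leq C_K$ by Lemma \ref{mom}-(ii). By Lemma \ref{mom}-(iii) and then by
Lemma \ref{mat}-(ii)-(iv),
\begin{align*}
\E[\tilde z\tilde z^*]&=N^{-1}\E[X'^*\Gamma_\omega\Gamma_\omega^*X']+o(1)\\
&=I+N^{-2}\E\big[X'^*(D_\omega(x_i,x_j))_{i,j}X'\big]+o(1).
\end{align*}
So $\E[\Theta']$ is within $C_K\rho_\Delta+o(1)$ of $N^{-2}\sum_{i,j}\E[D_\omega(x_i,x_j)\overline{K(x'_i,x'_j)}]$,
which is within $C\e$ of $\cC_N(K;\bZ_{[0,t]},U^h)$. In the same way, $\E[\Theta'']$ is within
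$C\e+C_K\rho_\Delta+o(1)$ of $\cC_N(D_\omega;\bZ_{[0,t]})$. Truncating $\Theta'$ and $\Theta''$ at a level $L\geq1$, we get
$|\E[\Theta'-\Theta'']|\leq C_K(L\sqrt{j_h}+1/L+\rho_\Delta)+o(1)$. All in all,
$$
\cC_N(D_\omega;\bZ_{[0,\alpha N]})\geq\cC_N(K;\bZ_{[0,\alpha'N]},U^h)-C\e-C_K(L\sqrt{j_h}+1/L+\rho_\Delta)-o(1).
$$
We use \eqref{cs} at $\alpha'$, and we let $h\to0$, then $L,\Delta\to\infty$, then $\e\to0$. This proves \eqref{low}.

\vip

{\it Step 4.} If $\alpha\notin\mathcal D$, we let $\alpha'\to\alpha$ in \eqref{low}, and we get equality in (ii) for each
$D_\omega$. Consider any subsequence along which $\cC_N(K;Y)$ converges for all continuous $K$. Such subsequences exist by
separability. By Step 2, $K\mapsto\|Q_\alpha^{1/2}KQ_\alpha^{1/2}\|^2-\lim\cC_N(K;Y)$ is a nonnegative quadratic form
bounded by $\|K\|^2$. Its null set is a linear space, closed for $\|\cdot\|$. This completes the proof of (ii).

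\vip

{\it Step 5.} By Proposition \ref{ent} and exchangeability, $\E[\xi_{12}|Y]\to0$ in $L^2$. Hence
$\cR^N_{\alpha N}=p-\cC_N(W;Y)+o(1)$. To get the formula of (iii), it remains to show that a symmetric $W$ lies in the
closed span of the $D_\omega$. Let $K$ be a Hermitian Hilbert-Schmidt operator orthogonal to all of them. The series
$q(z)=\sum_{n\geq1}\tr(KW^n)z^{n+1}$ has real coefficients and a radius of convergence larger than $\Lambda$.
For $z=\hp(\omega)$, we have $q(z)-q(\bar z)=(z-\bar z)\tr(KD_\omega)=0$. So $q\circ\hp$ is real. It is the Fourier
transform of a real integrable function supported in $[0,\infty)$, which must then be even, hence zero.
Since $\hp$ takes infinitely many values, $q=0$. In particular $\tr(KW)=0$, as desired.

\vip

{\it Step 6.} We compare $Q_\alpha$ with $\Pi$ in \eqref{form}. By Lemma \ref{bj}-(ii),
$$
\cJ_\alpha(Q_\alpha)+\alpha[\Psi(I)-\Psi(Q_\alpha)]\leq\log k+\tfrac12\log(1+C\alpha)+\alpha[\Psi(I)-\Psi(\Pi)].
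$$
Integrating \eqref{grad} from $Q$ to $I$ and passing to the limit as in Lemma \ref{disc}, we also find
$\Psi_\omega(I)-\Psi_\omega(Q)\geq c\,\tr((I-Q)D_\omega^2)\geq0$. With $k=1$, Lemma \ref{bj}-(i) thus shows that
$Q_\alpha\to Q_0$ as $\alpha\to0$. With finer and finer partitions, we see that the increasing limit $Q_\infty$
satisfies $\Psi(Q_\infty)=\Psi(I)$. So $(I-Q_\infty)D_\omega=0$ for all $\omega$, and $(I-Q_\infty)W=0$ by Step 5.
The two limits in (iii) are therefore $p-p^2$ and $p-\|W\|^2=\int v\,d\nu$.
\end{proof}

\section{The phase transition}\label{st}

Here $W$ is symmetric, so that the constants and their orthogonal complement are invariant under $D_\omega$.
For $Q=Q_0+Q'$ in $\cQ$, the difference $\Psi(Q)-\Psi(Q_0)$ is thus given by the formula for $\Psi$ with $Q'$ in place
of $Q$. We write $\beta_b(\omega)=|1-b\hp(\omega)|^{-2}-1$.

\begin{proof}[Proof of Corollary \ref{mc}]
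{\it Step 1.} We show that $\alpha_c>0$. Let $V$ be the absolute value of the operator $W-pQ_0$. On centered functions,
$-C|\hp|V\leq D_\omega\leq C|\hp|V$. Hence $\Psi(Q)-\Psi(Q_0)\leq C\|Q^{1/2}VQ^{1/2}\|^2$. Let $V_n$ be the spectral
truncations of $V$ and $h=V_nQV_n/8$. The kernel of $h$ is bounded by $1/8$, because $0\leq h\leq V^2/8$ and
$|W-p|\leq1$. Moreover, $4\|h\|^2\leq\tr(hQ)/2$ since $|||V|||\leq1$. Lemma \ref{bj}-(i) gives, as $n\to\infty$,
$\cJ(Q)\geq\|Q^{1/2}VQ^{1/2}\|^2/16$, which ends the step.

\vip

{\it Step 2.} Let $u$ be a normalized eigenfunction for $b$. It is continuous and centered. Put $h_t=t\,u\otimes u$ and
$q_t=\langle u,Q^{h_t}u\rangle$. With $U=\sqrt{2t}\,u(x)+G$, the posterior density of $x$ is $1+\sqrt{2t}\,Uu$, up to an
error $O(t)$ in $L^2$. So $|||Q^{h_t}-Q_0-2t\,u\otimes u|||=o(t)$ as $t\to0$. By \eqref{conc},
$\cJ(Q^{h_t})=tq_t-\int_0^tq_sds\sim t^2$, while $\Psi(Q^{h_t})-\Psi(Q_0)\sim t^2\pi^{-1}\int_0^\infty\beta_b^2$.
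Thus $\alpha_c\leq\alpha(b)$.

\vip

{\it Step 3.} By Lemma \ref{bj}, $\cJ$ vanishes at $Q_0$ and only there. If $\alpha<\alpha_c$, we thus have
$Q_\alpha=Q_0$. Since $\|Q_0KQ_0\|^2=\lim|\E[K(x_1,x_2)]|^2$, point (i) follows from Theorem \ref{mr2}.
If $\alpha>\alpha'>\alpha_c$, then $\Psi(Q_{\alpha'})>\Psi(Q_0)$. So there is $\omega$ such that
$\|Q_{\alpha'}^{1/2}D_\omega Q_{\alpha'}^{1/2}\|>\|Q_0D_\omega Q_0\|$, and (ii) follows from \eqref{low}.
\end{proof}

For the sphere, we need an elementary inequality. Let $\epsilon$ be a uniform random sign, $G$ an independent standard
Gaussian variable and $\mathsf m(y)=\E[\E[\epsilon|\sqrt y\,\epsilon+G]^2]$.

\begin{lem}\label{elem}
For all $y\geq0$, $\mathsf m(y)\leq y/(1+3y/4)$.
\end{lem}

\begin{proof}
We may assume that $y<4$. By a shift of $G$,
$1-\mathsf m(y)=\E[\cosh^{-2}(y+\sqrt yG)]=e^{-y/2}\E[1/\cosh(\sqrt yG)]$. Comparing the coefficients of the two series,
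we see that $(1+z^4/30)\cosh z\leq e^{z^2/2}$. Hence
$$
1-\mathsf m(y)\geq\frac{e^{-y/2}}{\sqrt{1+y}}\Big(1+\frac{y^2}{10(1+y)^2}\Big)=\frac{4-y}{4+3y}\,e^{j_1(y)+j_2(y)},
$$
where $j_1$ is the logarithm of the parenthesis, $j_2(0)=0$ and
$$
j_2'(y)=\frac{y^2(3y-2)}{2(1+y)(4-y)(4+3y)}.
$$
On $[0,2/3]$, $j_2(y)\geq-y^3/48\geq-y^2/72$ and $j_1(y)\geq9y^2/500$. On $[2/3,4)$, both functions increase.
So $j_1+j_2\geq0$, which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sph}]
The kernel $W-p$ is $b$ times the projection $\Pi_1$ on the linear functions, and $v$ is constant. By
Corollary \ref{mc}, it suffices to show that, for $\alpha=\alpha(b)$, $Q_0$ is a minimizer in \eqref{form}.
The largest minimizer $Q_\alpha$ is invariant under the orthogonal group, so that $\Pi_1Q_\alpha\Pi_1=q\Pi_1$ for some
$q\in[0,1]$. Since $|b|\Lambda\leq p\Lambda<1$, we have $\beta_b>-3/4$, and
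$$
\alpha[\Psi(Q_\alpha)-\Psi(Q_0)]=\frac{\alpha d}{2\pi}\int_0^\infty\!\!\int_0^q\frac{y\beta_b^2}{1+y\beta_b}\,dy\,d\omega
\leq d\int_0^q\frac y{2-3y/2}\,dy .
$$
For $h=t\Pi_1$, $\tr\,h-\cI_\alpha(h)$ is the entropy of the law of $\sqrt{2td}\,x+G$ relative to the standard Gaussian
law. The vector $\sqrt d\,x$ is a random rotation of $d$ independent signs. By convexity and Lemma \ref{elem}, this
entropy is at most $d\int_0^t\mathsf m(2y)dy\leq d\int_0^t2y/(1+3y/2)\,dy$. Consequently,
$$
\cJ(Q_\alpha)\geq d\,\sup_{t\geq0}\Big\{tq-\int_0^t\frac{2y}{1+3y/2}\,dy\Big\}=d\int_0^q\frac y{2-3y/2}\,dy,
$$
because the two integrands are inverse functions of each other. So $Q_0$ does at least as well as $Q_\alpha$
in \eqref{form}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an}{Z. Agathe-Nerine, {\it Multivariate Hawkes processes on inhomogeneous random graphs},
Stochastic Process. Appl. 152 (2022), 86--148.}

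\bibitem{blm}{J.R. Baars, R.J.A. Laeven, M.R.H. Mandjes, {\it Graphon Hawkes processes: sparse estimation and
network recovery}, arXiv:2610.16677.}

\bibitem{bbp}{J. Baik, G. Ben Arous, S. P\'ech\'e, {\it Phase transition of the largest eigenvalue for nonnull
complex sample covariance matrices}, Ann. Probab. 33 (2005), 1643--1697.}

\bibitem{br}{P. Br\'emaud, {\it Point processes and queues: martingale dynamics}, Springer, 1981.}

\bibitem{ch}{S. Chatterjee, {\it A generalization of the Lindeberg principle}, Ann. Probab. 34 (2006), 2061--2076.}

\bibitem{ci}{H.-B. Chen, V. Issa, {\it Differentiability and overlap concentration in optimal Bayesian inference},
arXiv:2501.08786.}

\bibitem{cmx}{H.-B. Chen, J.-C. Mourrat, J. Xia, {\it Statistical inference of finite-rank tensors},
Ann. H. Lebesgue 5 (2022), 1161--1189.}

\bibitem{clo}{J. Chevallier, E. L\"ocherbach, G. Ost, {\it Inferring the dependence graph density of binary
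graphical models in high dimension}, arXiv:2406.07066.}

\bibitem{co}{J. Chevallier, G. Ost, {\it Community detection for binary graphical models in high dimension},
arXiv:2411.15627.}

\bibitem{df}{S. Delattre, N. Fournier, {\it Statistical inference versus mean field limit for Hawkes processes},
Electron. J. Stat. 10 (2016), 1223--1295.}

\bibitem{dfh}{S. Delattre, N. Fournier, M. Hoffmann, {\it Hawkes processes on large networks},
Ann. Appl. Probab. 26 (2016), 216--261.}

\bibitem{dam}{Y. Deshpande, E. Abbe, A. Montanari, {\it Asymptotic mutual information for the balanced binary
stochastic block model}, Inf. Inference 6 (2017), 125--170.}

\bibitem{hplj}{T. Hoffmann, L. Peel, R. Lambiotte, N.S. Jones, {\it Community detection in networks without
observing edges}, Science Advances 6 (2020).}

\bibitem{is}{V. Issa, {\it Weak-strong uniqueness principle for Hamilton-Jacobi equations}, arXiv:2410.00628.}

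\bibitem{lm}{M. Lelarge, L. Miolane, {\it Fundamental limits of symmetric low-rank matrix estimation},
Probab. Theory Related Fields 173 (2019), 859--929.}

\bibitem{lb}{J. Linkerh\"agner, M. Bortolasi, L. Baldassari, M.V. de Hoop, I. Dokmani\'c, {\it On minimal
observation time for recovering latent Hawkes networks}, arXiv:2605.08400.}

\bibitem{liu}{C. Liu, {\it Statistical inference for a partially observed interacting system of Hawkes processes},
Stochastic Process. Appl. 130 (2020), 5636--5694.}

\bibitem{lxz}{C. Liu, L. Xu, A. Zhang, {\it Central limit theorem for a partially observed interacting system of
Hawkes processes I: subcritical case}, arXiv:2601.01189.}

\bibitem{ms}{E. Mossel, A. Sridhar, {\it Detecting mutual excitations in non-stationary Hawkes processes},
arXiv:2601.11717.}

\bibitem{mo}{J.-C. Mourrat, {\it Hamilton-Jacobi equations for finite-rank matrix inference},
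Ann. Appl. Probab. 30 (2020), 2234--2260.}

\bibitem{pe}{T.P. Peixoto, {\it Network reconstruction and community detection from dynamics},
Phys. Rev. Lett. 123 (2019), 128301.}

\bibitem{pwbm}{A. Perry, A.S. Wein, A.S. Bandeira, A. Moitra, {\it Optimality and sub-optimality of PCA I: spiked
random matrix models}, Ann. Statist. 46 (2018), 2416--2451.}

\bibitem{re}{G. Reeves, {\it Information-theoretic limits for the matrix tensor product}, arXiv:2005.11273.}

\bibitem{rpd}{G. Reeves, H.D. Pfister, A. Dytso, {\it Mutual information as a function of matrix SNR for linear
Gaussian channels}, IEEE International Symposium on Information Theory, 2018.}

\bibitem{tlb}{D. Tieplova, S. Lahiry, J. Barbier, {\it Information-theoretic limits and approximate message-passing
for high-dimensional time series}, arXiv:2501.13625.}

\bibitem{ve}{R. Vershynin, {\it High-dimensional probability}, Cambridge University Press, 2018.}

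\end{thebibliography}
\end{document}
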